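\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\FF}{\mathbb{F}_2}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\Aff}{\mathrm{Aff}}
\newcommand*{\cell}{\mathrm{cell}}
\newcommand*{\In}{\mathrm{In}}
\newcommand*{\Out}{\mathrm{Out}}
\renewcommand*{\phi}{\varphi}
\renewcommand*{\theta}{\vartheta}

\title{The Generalized Star Height of Group Languages\\ via Block Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a method for describing computations in a finite group by generalized regular
expressions with few nested stars. The input word is divided into blocks, and the current
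value of the computation is encoded, up to a translation, in the position at which a block
is cut. We construct two such encodings, which succeed on complementary kinds of blocks.
Together they show that every language recognized by a finite group has generalized star
height at most two. The best previous bound for arbitrary finite groups was three.
\end{abstract}

\section{Introduction}

A basic question about any logical formalism is how many operators of a given kind are
needed for defining a given property. Formula size games were designed for proving lower
bounds of this type. Adler and Immerman \cite{AI} introduced such a game for temporal logic,
and Hella and Vilander \cite{HV} gave a version for modal logic in which modal operators and
binary connectives are counted separately. Later Vilander \cite{Vil} carried the game over
to regular expressions, and used it for counting Kleene stars.

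The best known problem about counting stars concerns their nesting. A \emph{generalized
regular expression} is a regular expression that may also use complement, and the
\emph{generalized star height} of a language is the least nesting depth of stars in such an
expression for it. In logical terms, this is the nesting depth of the chop-star modality of
propositional interval temporal logic. Without complement, star height gives an infinite
hierarchy \cite{Egg,DS}. With complement, the languages of height zero are the first-order
definable ones \cite{Sch,MP}, but in more than fifty years no language of height greater
than one has been found; see \cite{Brz,PST}.

Sch\"utzenberger \cite{Sch} proved that a regular language needs a star exactly when its
syntactic monoid contains a nontrivial group. Thus the languages recognized by finite groups,
called \emph{group languages}, are the traditional test case for the problem. For a long time
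progress was made one class of groups at a time. Henneman \cite{Hen} showed that commutative
groups give height at most one. Pin, Straubing and Th\'erien \cite{PST} proved the same for
nilpotent groups of class two, and for the groups that divide a semidirect product of a
commutative group by $(\ZZ/2\ZZ)^n$. Further families are treated in \cite{BR}.

A uniform bound was obtained only recently. Two preprints of OpenAI \cite{O4,O3} show that
every regular language has generalized star height at most four, and at most three,
respectively. To our knowledge, three has also been the best bound for the class of all group
languages.

In the present paper, we prove that \emph{every group language has generalized star height
at most two}. No assumption is made on the group or on the alphabet. Hence the hierarchy
has at most one level beyond height one on group languages, and no game or other method can
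force a third nested star there.

The difficulty in using a star is that a factorization of a word into members of a language
$K$ has no memory: consecutive factors share nothing but the position of the cut between
them. So the intermediate value of a computation has to be encoded in this position. We
divide the word into blocks, let each block act on a vector space by an affine map whose
linear part is the group element of the block, and cut the blocks at positions that depend on
the current vector. The translation parts of the maps are at our disposal, and they cancel
at the end. Expressing a computation through pieces of words, and using an affine correction
for hiding the product of one interval, are ideas of \cite{O4,O3}. Lemma~\ref{inner} contains
our version of the latter. We do not rely on any result of these preprints.

The saving of one star comes from two new ingredients. The first is a way of sending an
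arbitrary vector across a cut in a repetition of unknown length, with no exceptional
lengths (Lemma~\ref{counter}). We apply it to successive returns of the group computation to
the same element, and so we can cut every block that contains many returns. The second is
the observation that positions followed by few returns are very sparse in every word
(Lemma~\ref{sparse}). Such a position can therefore serve as a landmark that is seen from
both sides of a cut, and this allows us to cut all the remaining blocks.

It should be stressed that we prove no lower bound, so it remains open whether one star
level always suffices. Our bound extends beyond groups, for instance to all languages
recognized by inverse monoids (Corollary~\ref{malcev}), but we do not obtain it for all regular
languages. The proof uses the fact that in a group, a return can be recognized without
knowing the element that is returned to.

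\section{Preliminaries}

In this section we define generalized star height, fix our notation for codes and affine
maps, and recall the one probabilistic tool that we need.

\subsection*{Expressions and star height}

Throughout, $\Sigma$ is a finite alphabet. The \emph{positions} of a word $w\in\Sigma^*$ are
the numbers $0,\dots,|w|$; we think of them as lying between the letters. The factor of $w$
between positions $i\le j$ is denoted by $w[i,j)$. For a language $R$ we write
$R^{<n}=R^0\cup\dots\cup R^{n-1}$.

\begin{definition}
The \emph{generalized regular expressions} over $\Sigma$ are generated by the grammar
\[
 e := \emptyset \mid \varepsilon \mid a \mid (e\cup e) \mid \neg e \mid (ee) \mid e^*,
\]
where $a\in\Sigma$ and $\neg$ denotes complement in $\Sigma^*$. The \emph{height} of an
expression is the maximal number of nested stars in it. We denote by $\HH_n$ the class of
languages defined by expressions of height at most $n$.
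\end{definition}

Each class $\HH_n$ contains the finite languages and is closed under Boolean operations and
concatenation. Furthermore, if $K\in\HH_n$, then $K^*\in\HH_{n+1}$.

\begin{definition}
A \emph{group language} is a language of the form $\eta^{-1}(F)$, where
$\eta:\Sigma^*\to G$ is a morphism into a finite group and $F\subseteq G$.
\end{definition}

A \emph{prefix code} is a set $P$ of nonempty words none of which is a proper prefix of
another. In this case every word of $P^*$ has a unique factorization into members of $P$.
Moreover, if $u\in P^*$ and $uw\in P^*$, then $w\in P^*$.

\subsection*{Affine maps}

For a finite group $G$, let $\FF[G]$ be the vector space over the two-element field with
basis $(e_g)_{g\in G}$. The group $G$ acts on it linearly from the right by $e_g h=e_{gh}$.
The maps
\[
 v\mapsto vg+c \qquad (g\in G,\ c\in\FF[G])
\]
form a finite group, which we denote by $\Aff(G)$. We write these maps to the right of their
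arguments and compose them from left to right. The element $g$ is the \emph{linear part} of
the map, and taking linear parts is a morphism $\pi:\Aff(G)\to G$. We identify $G$ with the
subgroup of maps with $c=0$.

\subsection*{The local lemma}

We use the symmetric form of the Lov\'asz local lemma; see \cite{EL} and
\cite[Chapter~5]{AS}.

\begin{theorem}[Local lemma]
Consider finitely many events, each of probability at most $p$. Assume that each of them is
mutually independent of all the others except at most $n$, and that $e\,p\,(n+1)\le 1$. Then
with positive probability none of the events occurs.
\end{theorem}

\section{The splitting method}

We describe first how cutting blocks leads to an expression. The setting is a computation
that reads its input one block at a time.

\begin{definition}
A \emph{block system} is a triple $(P,G,\phi)$, where $P\subseteq\Sigma^+$ is a prefix code,
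$G$ is a finite group and $\phi:P^*\to\Aff(G)$ is a morphism. The members of $P$ are called
\emph{blocks}. For $Q\subseteq P$ and $v,v'\in\FF[G]$ we write
\[
 Q^*(v,v') := \{w\in Q^* \mid v\,\phi(w)=v'\}.
\]
\end{definition}

Since $P$ is a code, the values of $\phi$ on blocks can be chosen freely. The next lemma shows
that the linear part can be recovered whatever translations are chosen.

\begin{lemma}\label{linear}
Let $(P,G,\phi)$ be a block system. If $P^*(v,v')\in\HH_n$ for all $v,v'\in\FF[G]$, then
$\{w\in P^*\mid \pi(\phi(w))=g\}\in\HH_n$ for all $g\in G$.
\end{lemma}
\begin{proof}
The map $v\mapsto vg+c$ sends $0$ to $c$ and $e_1$ to $e_g+c$. Thus the language in question is
the union of the languages $P^*(0,c)\cap P^*(e_1,e_g+c)$ over $c\in\FF[G]$.
\end{proof}

When a block is cut, the left part is responsible for the vector before the block, and the
right part for the vector after it. The two parts cannot communicate, so any pair of them that
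fits into the input must be correct.

\begin{definition}
Let $(P,G,\phi)$ be a block system and let $Q\subseteq P$. A \emph{splitting of $P$ over $Q$}
consists of languages $X_v,Y_v\subseteq\Sigma^*$, for $v\in\FF[G]$, with the following
properties.
\begin{itemize}
\item \emph{Soundness}: If $x\in X_v$, $y\in Y_{v'}$ and $xy$ is a prefix of a word in $P^*$,
then $xy\in P$ and $v\,\phi(xy)=v'$.
\item \emph{Completeness}: If $b\in P\setminus Q$ and $v\,\phi(b)=v'$, then $b\in X_vY_{v'}$.
\end{itemize}
\end{definition}

Note that soundness concerns all blocks, while completeness is not required for the blocks in
$Q$. We prove now that a splitting reduces the block system to $Q$ at the cost of one star.

\begin{theorem}\label{split}
Let $(P,G,\phi)$ be a block system with a splitting over $Q$. If the languages $P$, $X_v$, $Y_v$
and $Q^*(v,v')$ are in $\HH_n$ for all $v,v'$, then $P^*(v,v')\in\HH_{n+1}$ for all $v,v'$.
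\end{theorem}
\begin{proof}
Define the following languages of $\HH_n$, where $u$ and $u'$ range over $\FF[G]$:
\[
 \In_v=\bigcup_u Q^*(v,u)X_u,\qquad
 K=\bigcup_{u,u'}Y_u\,Q^*(u,u')\,X_{u'},\qquad
 \Out_{v'}=\bigcup_u Y_u\,Q^*(u,v').
\]
It suffices to show that
\[
 P^*(v,v') = Q^*(v,v')\ \cup\ \bigl(P^*\cap \In_v\,K^*\,\Out_{v'}\bigr).
\]

Assume first that $w\in P^*(v,v')$ and $w\notin Q^*$. Then $w=q_0b_1q_1\cdots b_mq_m$, where
$m\ge1$, $q_i\in Q^*$ and $b_i\in P\setminus Q$. Let $v_i$ and $v_i'$ be the images of $v$ just
before and just after the block $b_i$. By completeness, $b_i=x_iy_i$ for some $x_i\in X_{v_i}$
and $y_i\in Y_{v_i'}$. Now $q_0x_1\in\In_v$, $y_iq_ix_{i+1}\in K$ for $1\le i<m$, and
$y_mq_m\in\Out_{v'}$, as required.

Assume then that $w\in P^*\cap\In_vK^*\Out_{v'}$. Then
\[
 w=q_0\,x_1y_1\,q_1\cdots x_my_m\,q_m,
\]
where $q_0\in Q^*(v,v_1)$, $x_i\in X_{v_i}$, $y_i\in Y_{v_i'}$ and $q_i\in Q^*(v_i',v_{i+1})$
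for some vectors $v_i,v_i'$ with $v_{m+1}=v'$. Since $P$ is a prefix code, the part of $w$
after $q_0$ is in $P^*$. By soundness, $x_1y_1\in P$ and $v_1\phi(x_1y_1)=v_1'$. Hence the part of
$w$ after $q_1$ is again in $P^*$. Repeating the argument, we see that $v\,\phi(w)=v'$.
\end{proof}

The translations in both of our splittings come from the following lemma. It says that a
function of many variables can be given a prescribed behavior, up to a constant, on at least
one line through every point. For $x\in B^k$, we write $x[y/i]$ for the tuple obtained from $x$
by replacing its $i$th coordinate by $y$.

\begin{lemma}\label{lines}
Let $B$ and $I$ be nonempty finite sets and let $W$ be a finite abelian group. There is $k\ge1$
with the following property. Given any functions $h_{\alpha,x,i}:B\to W$, for $\alpha\in I$,
$x\in B^k$ and $1\le i\le k$, there is $D:B^k\to W$ such that for all $\alpha\in I$ and
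$x\in B^k$, the function
\[
 y\mapsto D(x[y/i])-h_{\alpha,x,i}(y)
\]
is constant on $B$ for at least one $i$.
\end{lemma}
\begin{proof}
Choose the values of $D$ independently and uniformly at random. Let $E_{\alpha,x}$ be the event
that no $i$ works for $\alpha$ and $x$. The $k$ lines $\{x[y/i]\mid y\in B\}$ meet only in $x$.
Thus, given the value $D(x)$, the indices $i$ work independently of each other, each with
probability $q=|W|^{1-|B|}$. Therefore $E_{\alpha,x}$ has probability $(1-q)^k$.

The event $E_{\alpha,x}$ depends only on the values of $D$ within Hamming distance one of $x$.
Hence it is mutually independent of the events $E_{\alpha',x'}$ for which $x'$ is at distance
more than two from $x$. At most $|I|(1+k|B|)^2$ events remain, including $E_{\alpha,x}$ itself.
Since $q>0$ does not depend on $k$, we have $e(1-q)^k|I|(1+k|B|)^2\le1$ for large $k$, and the
claim follows from the local lemma.
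\end{proof}

\section{Star height of group languages}

In this section, we apply Theorem~\ref{split} twice and prove that all group languages are in
$\HH_2$.

\subsection{Sending a vector through a repetition}

Consider a repetition of $\ell$ factors that is cut after $s$ of them. The left part knows $s$
and the right part knows $t=\ell-s$, but neither of them knows $\ell$. The left part wants to
send a vector by its choice of $s$. We allow the vector to arrive shifted by an amount that
depends only on $\ell$, and we allow the right part to reject some of the cuts.

\begin{definition}
Let $V$ be a finite vector space over $\FF$. A \emph{counter code for $V$ with modulus $d$}
consists of sets $S,T\subseteq\ZZ_d$ and functions $\sigma:S\to V$, $\tau:T\to V$ and
$\delta:\ZZ_d\to V$ such that
\begin{enumerate}[(1)]
\item $\tau(t)=\sigma(s)+\delta(s+t)$ for all $s\in S$ and $t\in T$;
\item for all $\ell\in\ZZ_d$ and $v\in V$ there is $s\in S$ with $\sigma(s)=v$ and $\ell-s\in T$.
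\end{enumerate}
\end{definition}

For $V=\FF$ we could simply use parity, with $d=2$. However, in order to send many bits at once
we need pairwise coprime moduli. Modulo an odd number, parity fails to alternate at one place.
We get around this by working in a product of many odd cycles, and arranging that at every
point some direction is free of this defect.

\begin{lemma}\label{onebit}
For every $m\ge1$ there is a counter code for $\FF$ whose modulus is coprime to $m$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lines} with $B=\{0,1,2\}$, $W=\FF$ and a one-element set $I$. For $c\in B^k$,
let $h_{c,j}(y)=1$ if $\{c_j,y\}=\{0,2\}$, and $h_{c,j}(y)=0$ otherwise. As $h_{c,j}(c_j)=0$, we
obtain a function $\chi:B^k\to\FF$ and, for each $c\in B^k$, a direction $j=j(c)$ such that for
all $y\in B$,
\begin{equation}\label{chi}
 \chi(c[y/j])\ne\chi(c)\quad\Longleftrightarrow\quad\{c_j,y\}=\{0,2\}.
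\end{equation}

Choose distinct primes $p_1,\dots,p_k\ge7$ that do not divide $m$, and let $d$ be their product.
We identify $\ZZ_d$ with $\ZZ_{p_1}\times\dots\times\ZZ_{p_k}$, and represent the $j$th
coordinate by one of the integers $0,\dots,p_j-1$. These integers are divided into three
\emph{arcs}
\[
 \{0,1\},\qquad\{2,3\},\qquad\{4,\dots,p_j-1\},
\]
numbered $0$, $1$ and $2$. For $x\in\ZZ_d$, let $\cell(x)\in B^k$ list the arcs that contain the
coordinates of $x$. Define
\[
 \delta(x)=x_1+\dots+x_k+\chi(\cell(x)) \pmod 2 .
\]

A \emph{step in direction $j$} adds $1$ to the $j$th coordinate, modulo $p_j$. We claim that
$\delta$ changes along the following steps:
\begin{enumerate}[(a)]
\item every step whose endpoints are in the same cell;
\item every step in direction $j(c)$ that has an endpoint in the cell $c$.
\end{enumerate}
In case (a) one representative grows by one, and the value of $\chi$ stays the same. In case (b)
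we may assume that the step passes from one arc to another. If it goes from arc $0$ to arc $1$,
or from arc $1$ to arc $2$, then the representative grows by one, and by \eqref{chi} the value
of $\chi$ stays the same. Otherwise the representative goes from the even number $p_j-1$ to
$0$, and by \eqref{chi} the value of $\chi$ changes. This proves the claim.

Now let $S=\{0,1\}^k\subseteq\ZZ_d$ and $\sigma(s)=s_1+\dots+s_k \pmod 2$. Put
\[
 T=\{t\in\ZZ_d\mid \delta(t+s)=\delta(t)+\sigma(s)\text{ for all }s\in S\},
\]
and let $\tau$ be the restriction of $\delta$ to $T$. Condition (1) holds by definition.

For condition (2), let $\ell\in\ZZ_d$, $c=\cell(\ell)$ and $j=j(c)$. Every arc has at least two
elements. So for each $i\ne j$ we can choose $s_i\in\{0,1\}$ such that both $\ell_i-s_i$ and
$\ell_i-s_i+1$ are in the arc of $\ell_i$. Let $s_j\in\{0,1\}$ be arbitrary, and consider the cube
$(\ell-s)+S$. Its edges in directions other than $j$ are steps of type (a). Each of its edges in
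direction $j$ has an endpoint whose $j$th coordinate is $\ell_j$. This endpoint is in the cell
$c$, so the edge is a step of type (b). Thus $\delta$ changes along every edge of the cube,
whence $\ell-s\in T$. The two choices of $s_j$ give both values of $\sigma(s)$.
\end{proof}

\begin{lemma}\label{counter}
Every finite vector space over $\FF$ has a counter code.
\end{lemma}
\begin{proof}
Let $V=\FF^n$. By Lemma~\ref{onebit}, there are counter codes for $\FF$ with pairwise coprime
moduli $d_1,\dots,d_n$. Let $d=d_1\cdots d_n$ and identify $\ZZ_d$ with
$\ZZ_{d_1}\times\dots\times\ZZ_{d_n}$. Take the products of the sets $S$ and of the sets $T$, and
define $\sigma$, $\tau$ and $\delta$ coordinatewise. Both conditions then hold in each coordinate.
\end{proof}

\subsection{Construction of the blocks}\label{blocks}

For the rest of the proof, fix a morphism $\eta:\Sigma^*\to G$ into a finite group. We use the
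notation
\[
 V=\FF[G],\qquad \Gamma=\Aff(G),\qquad W=\FF[\Gamma].
\]
As $G$ is a subgroup of $\Gamma$, it acts on both $V$ and $W$. Fix a counter code
$(S,T,\sigma,\tau,\delta)$ for $V$ with modulus $d$, and put $C=d\,|G|$. When a natural number is
used as an element of $\ZZ_d$, it is reduced modulo $d$.

Every block will begin with a zone in which cuts at certain prescribed offsets carry
messages. We determine the length of this zone first. Apply Lemma~\ref{lines} with $B=G$, $I=W$
and
\[
 h_{\alpha,(g_1,\dots,g_k),i}(g)=\alpha\,g_1\cdots g_{i-1}\,g\,g_{i+1}\cdots g_k .
\]
Since $W$ has characteristic two, we obtain a number $k$ and a function $D:G^k\to W$ for which
the map
\[
 F(\alpha;g_1,\dots,g_k):=\alpha\,g_1\cdots g_k+D(g_1,\dots,g_k)
\]
has the following property.
\begin{itemize}
\item[$(*)$] For all $\alpha\in W$ and $g_1,\dots,g_k\in G$ there is $i$ such that
$F(\alpha;g_1,\dots,g_k)$ does not change when $g_i$ alone is replaced by any other element of $G$.
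\end{itemize}

A \emph{message} is a tuple $(i,\alpha,g_1,\dots,g_{i-1})$, where $1\le i\le k$, $\alpha\in W$ and
$g_1,\dots,g_{i-1}\in G$. The number $i$ is its \emph{index}. Make a list in which every message
occurs $C$ times and the indices are nondecreasing. If the $n$th entry of the list is $\mu$, we
call $2^n$ an \emph{offset for $\mu$}. Thus every message has $C$ offsets, and every offset
determines its message. Moreover, a nonzero difference $o-o'$ of two offsets determines $o$
and $o'$.

Let $a_0=0$, and for $1\le i\le k$ let $a_i$ be the largest offset for a message of index $i$.
Then every offset $o$ for a message of index $i$ satisfies $a_{i-1}<o\le a_i$. Finally, let
\[
 A=a_k\qquad\text{and}\qquad L=2A .
\]
It is essential that $d$ and $C$ were fixed before $A$ and $L$.

\begin{definition}
A \emph{return} is a nonempty word $r$ of length at most $L$ such that $\eta(r)=1$ and no
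nonempty proper prefix of $r$ is mapped to $1$. A \emph{gap} is a word of length $L$ no nonempty
prefix of which is mapped to $1$. Let $R$ be the set of returns, and let $U$ be the set of words
that consist of a gap followed by $A$ arbitrary letters. We define
\[
 P=\Sigma^A R^*U,\qquad Z=R^{<d}U,\qquad Q=\Sigma^A Z .
\]
The members of $Q$ are called \emph{short} blocks.
\end{definition}

No return is a gap, and the returns and the gaps together form a finite prefix code. Every word
of length at least $L$ has exactly one prefix in this code. It follows that $P$, $Z$ and $Q$ are
prefix codes, and that every $b\in P$ has a unique decomposition $b=z\,r_1\cdots r_\ell\,u$ with
$z\in\Sigma^A$, $r_i\in R$ and $u\in U$. The sets $Z$ and $Q$ are finite, and every word of $Z$ has
length at least $A+L$.

For $y=r_1\cdots r_\ell\,u\in R^*U$, let $\theta(y)\in\Gamma$ be the map
\[
 v\mapsto (v+\delta(\ell))\,\eta(u).
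\]
We obtain a block system $(P,G,\phi)$ by putting $\phi(zy)=\eta(z)\theta(y)$ for $z\in\Sigma^A$ and
$y\in R^*U$. Since returns are mapped to $1$, we have
\begin{equation}\label{lin}
 \pi(\phi(w))=\eta(w)\qquad\text{for all }w\in P^*.
\end{equation}

The counter code will take care of the blocks that are not short. In a short block there are
too few returns for this, but the lack of returns is itself useful information.

\begin{definition}
Let $i$ be a position of a word $y$ such that $i+L\le|y|$. We say that $i$ is \emph{lonely in $y$}
if there are fewer than $d$ positions $j$ such that $i<j\le i+L$ and $\eta(y[i,j))=1$.
\end{definition}

Note that this property depends only on the factor $y[i,i+L)$.

\begin{lemma}\label{sparse}
Let $b$ be a short block. Then the position $A$ is lonely in $b$, and at most $C$ of the
positions $0,\dots,2A$ are lonely in $b$.
\end{lemma}
\begin{proof}
Since $|b|\ge 2A+L$, the definition applies to all of these positions. Write
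$b=z\,r_1\cdots r_\ell\,u$ with $\ell<d$. The gap at the beginning of $u$ ends at position $A+L$ or
later. Thus, if $A<j\le A+L$ and $\eta(b[A,j))=1$, then $j$ is the end of one of the returns
$r_1,\dots,r_\ell$. Hence $A$ is lonely.

Assume for contradiction that more than $C=d\,|G|$ of the positions $0,\dots,2A$ are lonely. Then
there are lonely positions $i_0<i_1<\dots<i_d\le 2A$ for which the elements $\eta(b[0,i_n))$ are
all equal. As $G$ is a group, $\eta(b[i_0,i_n))=1$ for $1\le n\le d$. Since $i_d-i_0\le2A=L$, the
position $i_0$ is not lonely after all.
\end{proof}

\subsection{Two splittings and the upper bound}

We begin with the short blocks. They will be cut at an offset, and the right part will find out
the offset by looking for a lonely position. It then knows the message, and also where the
intervals $[a_{j-1},a_j)$ lie. The only product that is known to neither part is that of the
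interval containing the cut, and by $(*)$ this product is not needed.

\begin{lemma}\label{inner}
For all $v,v'\in V$ we have $Q^*(v,v')\in\HH_1$.
\end{lemma}
\begin{proof}
We define a second block system $(Q,\Gamma,\psi)$, which acts on $W$. For $z\in\Sigma^A$ and
$y\in Z$, let
\[
 \alpha\,\psi(zy)=F(\alpha;g_1,\dots,g_k)\,\theta(y),\qquad\text{where }g_j=\eta(z[a_{j-1},a_j)).
\]
This is an affine map of $W$ with linear part $\eta(z)\theta(y)=\phi(zy)$. Thus the linear part
of $\psi(w)$ is $\phi(w)$ for all $w\in Q^*$.

Our aim is to construct a splitting of this system over $\emptyset$ by finite languages. This
suffices. Indeed, Theorem~\ref{split} with $n=0$ and Lemma~\ref{linear} then show that
$\{w\in Q^*\mid\phi(w)=\gamma\}\in\HH_1$ for every $\gamma\in\Gamma$, and $Q^*(v,v')$ is a finite
union of such languages.

For $\alpha\in W$, let $X_\alpha$ consist of the words $x$ such that $|x|$ is an offset for a
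message $(i,\alpha,g_1,\dots,g_{i-1})$, and
\[
 g_j=\eta(x[a_{j-1},a_j))\qquad\text{for all }j<i .
\]
Say that an offset $o$ \emph{fits} a word $y$ of length at least $A+L$ if the position $A-o$ is
lonely in $y$. For $\alpha'\in W$, let $Y_{\alpha'}$ consist of the words $y$ of length at least
$A+L$ that satisfy the following conditions.
\begin{enumerate}[(i)]
\item Exactly one offset $o$ fits $y$.
\item $y=y_0y_1$, where $|y_0|=A-o$ and $y_1\in Z$.
\item Let $(i,\alpha,g_1,\dots,g_{i-1})$ be the message of $o$, and for $j>i$ let
$g_j=\eta(y[a_{j-1}-o,\,a_j-o))$. Then $F(\alpha;g_1,\dots,g_k)\,\theta(y_1)=\alpha'$ for
\emph{every} $g_i\in G$.
\end{enumerate}
All these languages are finite.

To prove soundness, assume that $x\in X_\alpha$, $y\in Y_{\alpha'}$ and $xy$ is a prefix of a word
in $Q^*$. Let $b=zy'$ be the first block of that word, where $z\in\Sigma^A$ and $y'\in Z$, and let
$o=|x|$. The words $y$ and $b[o,|b|)$ have length at least $A+L$, and one of them is a prefix of
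the other. By Lemma~\ref{sparse}, the position $A$ is lonely in $b$, so the position $A-o$ is
lonely in $y$. Thus $o$ is the unique offset in (i). By (ii) we get $xy_0=z$, and since $Z$ is a
prefix code, $y_1=y'$. Therefore $xy=b$. The message in (iii) is now the one in the definition
of $x\in X_\alpha$. So it contains the vector $\alpha$, and $g_j=\eta(z[a_{j-1},a_j))$ for all
$j\ne i$. Choosing $g_i=\eta(z[a_{i-1},a_i))$ in (iii), we obtain $\alpha\,\psi(b)=\alpha'$.

To prove completeness, let $b=zy_1\in Q$, $\alpha\in W$ and $g_j=\eta(z[a_{j-1},a_j))$ for
$1\le j\le k$. Choose $i$ according to $(*)$, and consider the $C$ offsets for the message
$(i,\alpha,g_1,\dots,g_{i-1})$. Call such an offset $o$ \emph{blocked} if some offset $o'\ne o$
fits $b[o,|b|)$. This means that the position $A+o-o'$ is lonely in $b$. That position lies
between $0$ and $2A$ and is different from $A$, so by Lemma~\ref{sparse} it has at most $C-1$
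possible values. Each value determines $o$. Hence one of the $C$ offsets, say $o$, is not blocked.

Let $x=b[0,o)$ and $y=b[o,|b|)$. Then $x\in X_\alpha$. The offset $o$ fits $y$ by
Lemma~\ref{sparse}, and no other offset does, so (i) and (ii) hold. By the choice of $i$,
condition (iii) holds with $\alpha'=\alpha\,\psi(b)$. Thus $y\in Y_{\alpha'}$, as required.
\end{proof}

The remaining blocks are cut between two returns. No product has to be hidden now, because the
group computation has the same value at all of these positions.

\begin{lemma}\label{outer}
For all $v,v'\in V$ we have $P^*(v,v')\in\HH_2$.
\end{lemma}
\begin{proof}
We construct a splitting of $(P,G,\phi)$ over $Q$. With $s$ and $t$ ranging over $0,\dots,d-1$,
let
\begin{align*}
 X_v &= \bigcup\,\{\,zR^s \mid z\in\Sigma^A,\ s\in S,\ \sigma(s)=v\,\eta(z)\,\},\\
 Y_{v'} &= \bigcup\,\{\,(R^d)^*R^t\,u \mid u\in U,\ t\in T,\ \tau(t)\,\eta(u)=v'\,\}.
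\end{align*}
Since $R$ and $U$ are finite, these languages are in $\HH_1$, and so is
$P=\Sigma^A(R^d)^*R^{<d}U$.

For soundness, let $x\in zR^s$ and $y\in(R^d)^*R^tu$ be as in the definitions of $X_v$ and
$Y_{v'}$. Then $xy$ is a block whose number of returns is congruent to $s+t$ modulo $d$. By
condition (1) of counter codes,
\[
 v\,\phi(xy)=\bigl(v\,\eta(z)+\delta(s+t)\bigr)\eta(u)
 =\bigl(\sigma(s)+\delta(s+t)\bigr)\eta(u)=\tau(t)\,\eta(u)=v'.
\]

For completeness, let $b=z\,r_1\cdots r_\ell\,u$ with $\ell\ge d$, and let $v\in V$. By condition
(2), there is $s\in S$ such that $0\le s<d$, $\sigma(s)=v\,\eta(z)$ and $\ell-s\in T$. As $s<\ell$, we
can cut $b$ after $r_s$ (after $z$, if $s=0$). The left part is in $X_v$, and the right part is
in $Y_{v'}$ for $v'=\tau(\ell-s)\eta(u)$. By the computation above, $v'=v\,\phi(b)$.

By Lemma~\ref{inner}, the languages $Q^*(v,v')$ are in $\HH_1$. So the claim follows from
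Theorem~\ref{split} with $n=1$.
\end{proof}

It only remains to deal with the end of the word, which need not be a complete block.

\begin{theorem}\label{main}
Every group language has generalized star height at most two.
\end{theorem}
\begin{proof}
It suffices to show that $\eta^{-1}(g)\in\HH_2$ for every $g\in G$. By Lemma~\ref{outer},
Lemma~\ref{linear} and \eqref{lin}, the language $P_h=P^*\cap\eta^{-1}(h)$ is in $\HH_2$ for every
$h\in G$.

Let $w$ be any word. Remove blocks from its beginning for as long as possible. Let $z$ consist
of the next $A$ letters, or of all the remaining letters if there are fewer than $A$. After $z$,
remove returns for as long as possible. The rest $y$ has no prefix in $R$ or in $U$, whence
$|y|<A+L$. Since $\eta$ maps $R^*$ to $1$, we conclude that
\[
 \eta^{-1}(g)=\bigcup\,\{\,P_h\,z\,R^*\,y \mid h\in G,\ |z|\le A,\ |y|<A+L,\ h\,\eta(z)\,\eta(y)=g\,\}.
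\]
This union is finite, so $\eta^{-1}(g)\in\HH_2$.
\end{proof}

The construction is effective, since the functions given by Lemma~\ref{lines} can be found by
exhaustive search. Note also that, writing $R^*$ as $(R^d)^*R^{<d}$, we have applied the star to
only five different languages, whatever the group is: to $R^d$, $Q$, $P$, and the languages $K$
in the two applications of Theorem~\ref{split}.

Finally, we pass from groups to a larger class of monoids. Say that a finite monoid $M$ has an
\emph{aperiodic kernel} if there are a finite group $G$ and a submonoid $N$ of $M\times G$ such
that $N$ projects onto $M$ and the monoid $\{m\in M\mid(m,1)\in N\}$ contains no nontrivial
group. These monoids form the Mal'cev product of the aperiodic monoids by the groups. They
include all inverse monoids, all monoids with commuting idempotents and, more generally, all
block groups \cite{HMPR}. By a theorem of Straubing \cite{Str}, every language recognized by
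such a monoid can be obtained from group languages by Boolean operations and products $KaK'$,
where $a\in\Sigma$. As $\HH_2$ is closed under these operations, Theorem~\ref{main} gives the
following.

\begin{corollary}\label{malcev}
Every language recognized by a finite monoid with an aperiodic kernel has generalized star
height at most two.
\end{corollary}

\end{document}
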